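# Exact hydrodynamics of noisy long-range spin systems with center-of-mass conservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin systems with power-law pair hopping that conserves the center of mass are predicted to relax with a continuously varying dynamical exponent. This prediction rests on linear rate equations, one-sided variational bounds and numerics. We prove it for the interacting system with white-noise couplings, for every spin, unsaturated magnetization and dimension. We also determine when the linear theory is quantitatively right. It gives the exact long-wavelength structure factor, including amplitudes and logarithms, if and only if a fourth moment of the hopping rates diverges. Otherwise it gives the correct exponent $z=4$ but overestimates the relaxation rate, by an unbounded factor at low density.

---

A hydrodynamic equation asserts that a conserved density evolves autonomously on large scales. Proving such an assertion requires control of all the many-body correlations to which the density couples [1].

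Conserving the center of mass (COM) is expected to raise the dynamical exponent from $z=2$ to $z=4$ [2,3]. It can also stop transport altogether by fragmenting the state space [4], an effect that linear rate equations miss. Long-range hopping lowers $z$ [5], and without COM conservation this is understood rigorously [6].

Three works in 2023 combined the two ingredients. Morningstar, O'Dea and Richter [7] postulated a linear equation in one dimension, found its phase diagram, and compared it with spin-1 chains of up to 16 sites. Gliozzi *et al.* [8] obtained related diagrams, also for higher moments and dimensions, from a mean-field closure. Ogunnaike, Feldmeier and Lee [9] studied noisy spin models in a single-mode approximation. This shows that relaxation is no faster than predicted, but leaves open that it is slower.

Here we prove the missing direction for the noisy pair-hopping model. The exponents are those anticipated in Refs. [7–9]. What is new is their derivation without any closure, and a sharp criterion for the amplitude of the linear theory to be exact.

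***Setup.*** Place a spin $S$ on each site of $\mathbb Z^d$ and regard $\eta_x=S^z_x+S$ as a particle number. A configuration is *admissible* if $0\le\eta_x\le2S$ everywhere. A *move* $v$ is labeled by $x,s,r\in\mathbb Z^d$ with $r\ne0$ and $r+s\ne0$:

$$
v=\delta_x-\delta_{x+r}-\delta_{x+r+s}+\delta_{x+2r+s},\qquad O_v=S^+_xS^-_{x+r}S^-_{x+r+s}S^+_{x+2r+s}.
$$

Its *size* is $|r|+|s|$, and we also write $v$ for its set of sites. The Hamiltonian is $H(t)=\sum_v\sqrt{C_{sr}}\,[\dot B_v(t)O_v+\text{h.c.}]$, with independent unit complex white noises $\dot B_v$ and

$$
C_{sr}\asymp(|s|+1)^{-\alpha}\,|r|^{-\beta}\,(|r|+|s|)^{-\sigma},\qquad\alpha,\beta,\sigma\ge0.\tag{1}
$$

The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constants. We assume that the rates are summable, which means $\alpha+\sigma>d$, $\beta+\sigma>d$ and $\alpha+\beta+\sigma>2d$.

Several labels can describe the same transition, and their rates then add. In $d=1$ the label with $s\ge0$, $r\ge1$ dominates, so it suffices to specify $C_{sr}$ there. The case $\sigma=0$ is then the kernel of Ref. [7], and $\alpha=0$ is that of Ref. [8].

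The noise average is a Lindblad evolution with jump operators $\sqrt{C_{sr}}\,O_v$ and their adjoints. On operators diagonal in $\eta$ it is exactly a Markov process. The transition $\eta\leftrightarrow\eta+v$ has rate $C_{sr}c_v(\eta)$, where $c_v(\eta)=|\langle\eta+v|O_v|\eta\rangle|^2$. We have $c_v\asymp1$ if both configurations are admissible, and $c_v=0$ otherwise.

Let $\mu$ be the infinite-temperature grand-canonical state of density $\rho\in(0,2S)$. It is a reversible product measure, and $\langle\cdot\rangle$ and $\|\cdot\|$ denote its mean and $L^2$ norm. Since the rates are summable, the evolution $e^{-t\mathcal L}$ exists in infinite volume, and $\mathcal L\ge0$ is self-adjoint with local functions as a core [10]. Its quadratic form is

$$
\mathcal E(f)=\sum_vC_{sr}\langle c_v|\nabla_vf|^2\rangle .
$$

Here $\nabla_vf=f(\eta+v)-f(\eta)$ if $\eta+v$ is admissible, and $\nabla_vf=0$ otherwise.

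Put $\xi_x=\eta_x-\rho$ and $\chi=\langle\xi_0^2\rangle$. We study $G(x,t)=\langle\xi_x\,e^{-t\mathcal L}\xi_0\rangle/\chi$ and its Fourier transform $G_k(t)$. Statements about $G_k$ hold for almost every $k$, and momentum integrals include the factor $(2\pi)^{-d}$. By the spectral theorem, $G_k(t)=\mathbb E_k[e^{-Et}]$ for a distribution of rates $E\ge0$. Evaluating $\mathcal E$ on linear functions gives its mean,

$$
\gamma(k)=\frac{16}{\chi}\sum_{s,r}C_{sr}\,\kappa_v\sin^2\frac{k\cdot r}{2}\,\sin^2\frac{k\cdot(r+s)}{2},\qquad\kappa_v=\langle c_v\rangle .\tag{2}
$$

The *linear theory* replaces $G_k(t)$ by $e^{-\gamma(k)t}$, with real-space form $G_{\rm lin}(x,t)$. Jensen's inequality gives $G_k(t)\ge e^{-\gamma(k)t}$, which is the single-mode bound.

***Hydrodynamic Theory.*** Define

$$
z_0=\min\{\alpha+\sigma+2-d,\ \beta+\sigma-d,\ \alpha+\beta+\sigma-2d\},\qquad z=\min(4,z_0),
$$

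and the truncated fourth moment $W(R)=\sum_{|r|+|s|\le R}C_{sr}|r|^2(|r|+|s|)^2$. The Supplemental Material (SM) shows that for large $R$ and small $k$,

$$
W(R)\asymp R^{4-z}\log^pR,\qquad\gamma(k)\asymp|k|^4\,W(1/|k|).\tag{3}
$$

Here $p\in\{0,1,2\}$, with $p\ge1$ if $z_0=4$ and $p=0$ if $z_0>4$. Thus $W$ diverges exactly when $z_0\le4$.

**Theorem.**

**(a)** *Let $z_0\le4$. Then*

$$
\sup_{t\ge0}\big|G_k(t)-e^{-\gamma(k)t}\big|\to0\qquad(k\to0).\tag{4}
$$

*If also $z>d$, then $\sup_x|G(x,t)-G_{\rm lin}(x,t)|=o\big(G_{\rm lin}(0,t)\big)$ as $t\to\infty$.*

**(b)** *Let $z_0>4$. Then $G_k(t)\lesssim(|k|^{-4}+t^\epsilon)/t$ for every $\epsilon>0$ and $t\ge1$, and $G(0,t)\asymp t^{-d/4}$ for $d\le3$. However, (4) fails. There is $\vartheta<1$ such that*

$$
G_k(t)\ge e^{-\vartheta\gamma(k)t}-O(|k|^2)\tag{5}
$$

*for all $t$ and all small $k$ in a cone about a lattice axis. One can take $\vartheta\to0$ as $\rho\to0$.*

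For the chain of Ref. [7], $C_{sr}=(s+1)^{-\alpha}r^{-\beta}$ with $\alpha,\beta>1$, so $z=\min(4,\alpha+1,\beta-1)$. Part (a) covers both of its long-range phases and all phase boundaries. There $\gamma(k)\sim D_B|k|^{\beta-1}+D_C|k|^{\alpha+1}$, where only terms of exponent $z$ are kept, and

$$
\begin{aligned}
D_B&=\frac{\kappa_0+\kappa_1[\zeta(\alpha)-1]}{\chi}\int_0^\infty\frac{16\sin^4(u/2)}{u^\beta}\,du,\\
D_C&=\frac{\kappa_1\,\zeta(\beta-2)}{\chi}\int_0^\infty\frac{4\sin^2(u/2)}{u^\alpha}\,du .
\end{aligned}\tag{6}
$$

Here $\kappa_0$ and $\kappa_1$ are the values of $\kappa_v$ for $s=0$ and $s\ge1$. At $z=4$ the integrals are replaced by $\log(1/|k|)$. If $\beta>2$ and $k_t\to0$ solves $t\gamma(k_t)=1$, then uniformly in $x$,

$$
G(x,t)=k_tF_z(k_tx)+o(k_t),\qquad F_z(y)=\int_{-\infty}^\infty\frac{du}{2\pi}\,e^{iuy-|u|^z}.
$$

The scaling functions of Ref. [7] are therefore exact for the interacting noisy chain. On the boundary of the $z=4$ phase, $G(0,t)$ decays as $(t\log t)^{-1/4}$.

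The proof rests on two inequalities, which show that many-body correlations cannot make a density wave much slower. Let $\hat f(k)=\chi^{-1/2}\sum_xe^{-ik\cdot x}\langle\xi_xf\rangle$, and let $\gamma_R$ be the part of (2) due to moves of size greater than $R$.

**Proposition.** *There is $\theta>0$, and for every $M$ there is $K$, such that for all local $f$ and all large integers $\ell$ and $R$,*

$$
\int_{|k|>K/\ell}|\hat f|^2\lesssim\ell^z\big[\mathcal E(f)+\ell^{-M}\|f\|^2\big],\tag{7}
$$

$$
\int\gamma_R\,|\hat f|^2\le\big[1+O(R^{-\theta})\big]\big[\mathcal E(f)+R^{-M}\|f\|^2\big].\tag{8}
$$

The constant in (8) tends to one, which is what fixes the amplitude. We prove the Proposition in the SM and first derive its consequences.

Let $\mathcal R_k(\lambda)=\mathbb E_k[(E+\lambda)^{-1}]$. Suppose that $\int\Omega|\hat f|^2\le\mathcal E(f)+\lambda\|f\|^2$ for a bounded weight $\Omega(k)\ge0$. Then $(\mathcal L+\lambda)^{-1/2}$ followed by $f\mapsto\Omega^{1/2}\hat f$ is a contraction. So is its adjoint, which says that $\Omega(k)\mathcal R_k(\lambda)\le1$.

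Apply this to (7) with $M=z/\epsilon$ and $\ell\asymp\max(|k|^{-1},t^{\epsilon/z})$. Since $e^{-u}\le1/(1+u)$, we obtain for $t\ge1$

$$
G_k(t)\le\frac{\mathcal R_k(1/t)}{t}\lesssim\frac{|k|^{-z}+t^\epsilon}{t}.\tag{9}
$$

Together with $e^{-\gamma t}\le G_k\le1$, this proves the first sentence of (b).

Now let $z_0\le4$. Apply the same argument to (8) with $R=\lceil|k|^{-\epsilon}\rceil$ and $M=5/\epsilon$. By (3), the omitted short moves carry a fraction $1-\gamma_R/\gamma\lesssim W(R)/W(1/|k|)$ of the rate, and this is $O(\epsilon)$ as $k\to0$. Since $\epsilon$ is arbitrary,

$$
\limsup_{k\to0}\ \gamma(k)\,\mathcal R_k(|k|^5)\le1.\tag{10}
$$

The variable $X=(E+|k|^5)/\gamma(k)$ thus has $\mathbb E_kX\to1$ and $\limsup\mathbb E_kX^{-1}\le1$. Hence $\mathbb E_k[(X-1)^2/X]\to0$, so $E/\gamma(k)\to1$ in probability. This proves (4), because $\sup_{u\ge0}|e^{-yu}-e^{-u}|\to0$ as $y\to1$.

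For $z>d$, take $k_t\asymp(t\log^pt)^{-1/z}$, so that $G_{\rm lin}(0,t)\gtrsim k_t^d$. We split the integral of $G_k-e^{-\gamma t}\ge0$ into three ranges.

- The range $|k|\le Ak_t$ contributes $o(k_t^d)$, by (4).
- For $Ak_t<|k|\le t^{-1/5}$, Eqs. (9) and (10) give $G_k\le2/(t\gamma)\lesssim(k_t/|k|)^z$. This range contributes $O(A^{d-z}k_t^d)$.
- By (9), the rest contributes $O(t^{-1+(z-d)/5}+t^{-1+\epsilon})$, which is $o(k_t^d)$ for small $\epsilon$.

Letting $A\to\infty$ completes the proof of (a).

***Dynamics in the short-range phase.*** It remains to prove (5) when $W(\infty)<\infty$. We use the analog of the variational Green–Kubo formula [1]. For diffusive systems, the question of when it improves on the bare coefficient is treated in Ref. [11].

Let $g$ be a real local function of mean zero, with translates $g^y$, and let $\Gamma=\sum_yg^y$. Each $\nabla_v\Gamma$ is a finite sum, bounded uniformly in $v$. With $q_v=r_1(r_1+s_1)$, define

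$$
D(g)=\chi^{-1}\sum_{s,r}C_{sr}\big\langle c_v\,(q_v+\nabla_v\Gamma)^2\big\rangle .
$$

Consider the dressed wave $F=\sum_ye^{ik\cdot y}(\xi_y-|k|^2g^y)$. Let $k\to0$ with direction tending to the first axis. On admissible transitions,

$$
\nabla_vF=-|k|^2e^{ik\cdot x}\,[q_v+\nabla_v\Gamma+o(1)],
$$

and the bracket is $O\big(|r|(|r|+|s|)\big)$. By dominated convergence, a narrow packet of such waves has $\mathcal E(F)/\|F\|^2=[D(g)+o(1)]|k|^4$, while $\gamma(k)\sim D(0)|k|^4$. The packet differs from the undressed one by $O(|k|^2)$ in relative norm. Jensen's inequality for $F$ therefore gives (5) for any $\vartheta>D(g)/D(0)$.

Suppose that $D(g)\ge D(0)$ for all $g$. Then the term linear in $g$ vanishes:

$$
\sum_vC_{sr}q_v\langle w_vg\rangle=0,\qquad w_v(\eta)=c_v(\eta)-c_v(\eta-v).
$$

Let $\langle\cdot\rangle_y$ average over $\eta_y$ alone. The continuous function $\sum_{v\ni y}C_{sr}q_v(w_v-\langle w_v\rangle_y)$ is then orthogonal to all local functions, so it vanishes identically. Hence $Y=\sum_vC_{sr}q_vw_v$ takes the same value on all configurations with finitely many particles.

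But $2Y$ is the mean growth rate of $\sum_yy_1^2\eta_y$, and it is zero in the empty state. Two particles at $0$ and $e_1$ can only jump to $-a$ and $e_1+a$. This raises the sum by $2a_1(a_1+1)\ge0$, with strict inequality for $a=e_1$. So $Y>0$ in that state, a contradiction. Thus some $\vartheta<1$ is allowed.

For low density choose, up to a constant,

$$
\Gamma=-\tfrac18\sum_{y,y'}U(y-y')\,\eta_y\eta_{y'},\qquad U(y)=y_1^2\,h(|y|/A),
$$

where $h$ is smooth, compactly supported and equal to one on $[0,2]$. If the hopping pair is isolated, then $q_v+\nabla_v\Gamma=q_v-\frac14[U(s+2r)-U(s)]$. This vanishes for moves of size at most $A$. It is $O(|r||r+s|)$ uniformly in $A$, since $U$ is even with uniformly bounded second derivatives.

As $\rho\to0$, every nonzero $\kappa_v$ is of order $\rho^2$, and under the weight $c_v$ the pair is isolated with probability tending to one. Dominated convergence gives $\limsup_{\rho\to0}D(g)/D(0)\lesssim W(\infty)-W(A)$. Letting $A\to\infty$ completes the proof of (b). ∎

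***Spin chains in a strong tilt.*** A strongly tilted spin-$\frac12$ XY chain with couplings $|i-j|^{-\nu}$ has effective pair-hopping amplitudes [7,8]

$$
J_{\rm eff}\propto r^{-\nu-1}(r+s)^{-\nu-1}\big[s^{-\nu}-(2r+s)^{-\nu}\big].
$$

The bracket is of order $s^{-\nu}r/(r+s)$. The golden-rule rates $C_{sr}=J_{\rm eff}^2$ therefore satisfy (1) with $(\alpha,\beta,\sigma)=(2\nu,2\nu,2\nu+4)$, and the noisy chain with these rates has $z=\min(4,6\nu+2)$. Its linear theory is exact for $0<\nu\le1/3$. For $\nu>1/3$, which includes the whole range considered in Ref. [7], we have $G(0,t)\asymp t^{-1/4}$, with relaxation strictly slower than the linear theory predicts.

***Conclusion.*** We have established the dynamical phase diagram of noisy long-range COM-conserving spin systems. The linear theory is asymptotically exact precisely when long moves dominate transport.

Three questions remain open. Our proof needs the noise and does not cover time-independent Hamiltonians. For $z\le d$ we control the structure factor but not its pointwise Fourier transform. For $z_0>4$ we obtain the exponent but not the exact amplitude or scaling function.

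---

# Supplemental Material

To prove the Proposition, we first show that $\mathcal E$ controls moves whose four sites are all far apart. Such moves couple polynomials of different degrees only weakly, so the correlation hierarchy can be bounded to any order. The first step uses path comparison [12], and the second uses the grading by degree familiar from Ref. [13].

## I. Sums over the kernel

Separate the cases $|r|\le|s|$ and $|r|>|s|$. Moves of size between $L$ and $2L$ contribute to $W$ an amount of order

$$
L^{2+d-\alpha-\sigma}\sum_{0<|r|\le L}|r|^{2-\beta}+L^{4+d-\beta-\sigma}\sum_{|s|\le L}(|s|+1)^{-\alpha}.\tag{S1}
$$

This is of order $L^{4-z_0}$ or $L^{4-z_0}\log L$. Summing over dyadic $L$ gives the first part of (3).

Let $\omega_v(\ell)=\min(1,|r|/\ell)\min(1,(|r|+|s|)/\ell)$. The Fourier transform of a move obeys $|\hat v(q)|\lesssim\omega_v(\ell)$ for $|q|\lesssim1/\ell$. Moreover,

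$$
\sum_{s,r}C_{sr}\,\omega_v(\ell)^2\lesssim\ell^{-4}W(\ell)\lesssim\ell^{-z}\log^2\ell .\tag{S2}
$$

Indeed, the region $|r|,|s|\le\ell$ gives at most $\ell^{-4}W(2\ell)$. The regions $|r|\le\ell<|s|$ and $|s|\le\ell<|r|$ give $\ell^{-4}$ times the two terms of (S1) at $L=\ell$. The remaining region gives $O(\ell^{2d-\alpha-\beta-\sigma})$.

This bounds $\gamma$ from above. For the lower bound, keep moves of size at most $1/|k|$. In each dyadic range of $|r|$ and $|s|+1$, a fixed fraction of the labels has four distinct sites, $k\cdot r\gtrsim|k||r|$ and $k\cdot s\gtrsim|k||s|$. (We group $s=0$ with $|s|=1$.) These labels give $\gamma(k)\gtrsim|k|^4W(1/|k|)$.

For (6), sum (2) over $r$ at fixed $s$, or over $s$ at fixed $r$. These Riemann sums give the two integrals, or logarithms at the marginal exponents. Restricting the estimates above to $r,s>A$ shows that the remaining fraction of $\gamma$ vanishes as $k\to0$ and then $A\to\infty$.

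## II. Building a large move from likelier ones

Let $\mathcal M_\ell$ be the set of moves with $r\in(\ell,2\ell]^d$ and $r+s\in(2\ell,3\ell]^d$. Write $\sum^*_v=\ell^{-2d}\sum_{v\in\mathcal M_\ell}$. Each site lies in $4\ell^{2d}$ of these moves, and any two distinct sites lie together in $O(\ell^d)$ of them.

**Lemma 1.** *For local $f$, $\ \sum^*_v\|\nabla_vf\|_{4/3}^2\lesssim\ell^z\mathcal E(f)$, where $\|\cdot\|_p$ is the $L^p(\mu)$ norm.*

*Proof.* Call the left side $T$, and let $N_p(s,r)^2=\sum_x\|\nabla_vf\|_p^2$. Then $\sum_{s,r}C_{sr}N_2(s,r)^2\lesssim\mathcal E(f)$. This immediately gives $T\lesssim\ell^{\alpha+\beta+\sigma-2d}\mathcal E(f)$. The other three exponents in $z$ come from paths.

Take vectors $0=u_0,\dots,u_J=v$ whose pairwise differences are moves. When $\eta+v$ is admissible, travel to it through those $\eta+u_j$ that are admissible. Suppose the step $i\to j$ is used with probability $O(e^{-c(j-i)})$. Adding $u_i$ preserves $\mu$, so Hölder's inequality gives, for $p<p'$ and a new $c>0$,

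$$
\|\nabla_vf\|_p\lesssim\sum_{i<j}e^{-c(j-i)}\|\nabla_{u_j-u_i}f\|_{p'}.\tag{S3}
$$

*Short hops.* Choose a monotone nearest-neighbor path $0=r_0,\dots,r_J=r$. Let $u_j$ take the two particles from $x+r$ and $x+r+s$ to $x+r-r_j$ and $x+r+s+r_j$. The target pairs are disjoint for different $j$, so they are blocked independently and (S3) applies. The step $i\to j$ has label $(s+2r_i,\ r_j-r_i)$. Apply Cauchy–Schwarz, sum over $x$, and average over $(s,r)$:

$$
T\lesssim\ell^{2-d}\sum_{|s'|,|a|\lesssim\ell}e^{-c|a|}N_{3/2}(s',a)^2.\tag{S4}
$$

Here $s'$ has positive coordinates and $a\neq0$ has nonnegative ones. Since $N_{3/2}\le N_2$ and $e^{-c|a|}\lesssim\ell^{\alpha+\sigma}C_{s'a}$, we get $T\lesssim\ell^{\alpha+\sigma+2-d}\mathcal E(f)$.

*Short hops with short pairing.* A move in (S4) equals $(\delta_x-\delta_{x+a})-(\delta_{x+b}-\delta_{x+b+a})$, with $b=s'+a$. Define $u_j$ by replacing $b$ with the points $b_j$ of a monotone path from $0$ to $b$. Unless $b_j\in\{0,a\}$, the configuration $\eta+u_j$ is admissible whenever $x+b_j$ is not empty and $x+b_j+a$ is not full. Each such pair of sites meets at most two others, so any collection of pairs has a disjoint subcollection of at least a third its size. Hence (S3) applies uniformly in $a$, and

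$$
N_{3/2}(s',a)\lesssim\ell\sum_{b'\ne0}e^{-c|b'|}N_2(b'-a,a)\lesssim\ell\,|a|^{\alpha+\beta+\sigma}\,\mathcal E(f)^{1/2}.
$$

Inserting this into (S4) gives $T\lesssim\ell^4\mathcal E(f)$.

*Short pairing.* Consider the concentric pairs $(x+r+a,\ x+r+s-a)$, of separation $s'=s-2a$. Start where $s'\in\{1,2\}^d$ and let $a$ decrease to $0$ along a monotone path. Stop at the first pair with neither site full, or at $a=0$ if there is none. We stop at $s'$ with probability $O(e^{-c|s'|})$.

Move the two particles inward to this pair, and then outward to their destinations. These transitions have labels $(s',a)$ and $(s',r+a)$, the first being absent if $a=0$. Each label arises from $O(\ell^d)$ values of $(s,r)$. Hölder and Cauchy–Schwarz now give

$$
T\lesssim\ell^{-d}\sum_{|s'|,|r'|\lesssim\ell}e^{-c|s'|}N_2(s',r')^2\lesssim\ell^{\beta+\sigma-d}\mathcal E(f).\qquad∎
$$

## III. The correlation hierarchy

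Every $g\in L^2(\mu)$ is an orthogonal sum of components $g_X$. The component $g_X$ depends only on the sites in the finite set $X$ and has mean zero in each of them. Its *degree* is $|X|$. We use hypercontractivity [14]: for a product of identical finite probability spaces, functions of degree at most $n$ satisfy $\|g\|_4\le A^n\|g\|_2$, with $A$ depending only on the single-site measure.

Call a kernel $\phi(x_1,\dots,x_n)$ *$\ell$-slow* if it is symmetric, square summable, and has Fourier support in $|q_1|,\dots,|q_n|\le1/\ell$. Fourier inversion and Cauchy–Schwarz give, in each argument,

$$
\sup_y|\phi(y,\dots)|^2\le\ell^{-1}\sum_y|\phi(y,\dots)|^2.\tag{S5}
$$

We say that an argument is *pinned* if it is restricted to boundedly many values, which may depend on the unpinned arguments. By (S5), each pinned argument gains a factor $O(\ell^{-1/2})$ in norm.

Define polynomials $\Phi_n(\phi)$, linear in the symmetric kernel $\phi$, by

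$$
\prod_x\frac{e^{h_x\xi_x}}{\langle e^{h_x\xi_x}\rangle}=\sum_{n\ge0}\frac{\Phi_n(h^{\otimes n})}{n!}.
$$

The coefficient of $\phi(x_1,\dots,x_n)$ in $\Phi_n(\phi)$ is a product of mean-zero functions, one for each distinct site. It equals $\xi_{x_1}\cdots\xi_{x_n}$ when all sites are distinct. Hence $\|\Phi_n(\phi)\|\lesssim\|\phi\|$ for every kernel. For slow $\phi$ and large $\ell$, pinning gives

$$
\|\text{degree-}n\text{ part}\|\asymp\|\phi\|,\qquad\|\text{degree-}j\text{ part}\|\lesssim\ell^{-(n-j)/2}\|\phi\|.\tag{S6}
$$

Adding $v$ to $\eta$ multiplies the generating function by $e^{v\cdot h}$. Therefore, on admissible transitions,

$$
\nabla_v\Phi_n(\phi)=\sum_{j=1}^n\binom nj\Phi_{n-j}(v^{\otimes j}\cdot\phi),\tag{S7}
$$

where the dot contracts $j$ arguments of $\phi$ with $v$. Put $[\phi]^2=\sum_v^*\|v\cdot\phi\|^2$, so that $[\phi]\lesssim\|\phi\|$.

Fix $K\ge7$. From now on constants may depend on $K$, and $\ell$ is large. The part of $f$ of degrees $1$ to $K$ can be written as

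$$
\sum_{n=1}^K\big[\Phi_n(\phi_n)+g_n\big],\qquad\|\phi_n\|+\|g_n\|\lesssim\|f\|.\tag{S8}
$$

Here $\phi_n$ is $\ell$-slow, while $g_n$ has pure degree $n$ and is orthogonal to $\Phi_n(\phi)$ for every slow $\phi$. To construct (S8), project the degree-$K$ part of $f$ onto the degree-$K$ parts of the $\Phi_K(\phi)$, which form a closed subspace by (S6). This defines $\phi_K$ and the remainder $g_K$. Subtract $\Phi_K(\phi_K)+g_K$ and repeat at degree $K-1$.

**Lemma 2.** *For $1\le n\le K$,*

$$
a_n:=\|g_n\|+[\phi_n]\ \lesssim\ b_n(\ell):=\ell^{z/2}\mathcal E(f)^{1/2}+\ell^{-(K-2-n)/6}\|f\|.
$$

*Proof.* For $n\ge K-2$ this follows from (S8). Let $n\le K-3$. Let $\Pi_v$ project onto components with exactly $n-1$ sites outside $v$. It commutes with $\nabla_v$. Define the seminorm

$$
\|g\|_*^2=\sum\nolimits_v^*\|\Pi_v\nabla_vg\|^2 .
$$

Only components with at least one site in $v$ contribute, so only degrees $n$ to $n+3$ matter. The range of $\Pi_v$ has bounded degree, so hypercontractivity and duality give $\|\Pi_vg\|_2\lesssim\|g\|_{4/3}$. By Lemma 1,

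$$
\|f\|_*\lesssim\ell^{z/2}\mathcal E(f)^{1/2}.\tag{S9}
$$

*Terms of (S8) with index $m\ne n$.* Those with $m<n$ do not contribute. For $m>n$, a component of $g_m$ contributes only if at least two of its sites lie in $v$. The count of moves in Sec. II then gives $\|g_m\|_*\lesssim\ell^{-1/2}\|g_m\|$, and $\|g_m\|_*=0$ for $m>n+3$.

In the $j$th term of (S7) for $\Phi_m(\phi_m)$, the contractions after the first pin $j-1$ arguments of $v\cdot\phi_m$. The projection $\Pi_v$ pins another $m-j-(n-1)$, either to $v$ or to other arguments. So $\|\Phi_m(\phi_m)\|_*\lesssim\ell^{-(m-n)/2}[\phi_m]$. Altogether,

$$
\|\Phi_m(\phi_m)+g_m\|_*\lesssim\ell^{-(m-n)/6}a_m\qquad(m>n).\tag{S10}
$$

*A one-body estimate.* Let $u=(u_y)$ be a square-summable family of mean-zero single-site functions, and set

$$
Q(u)=\sum\nolimits^*_v\Big\|\nabla_v\sum_yu_y(\eta_y)\Big\|^2 .
$$

Split $u_y=\varphi_y\xi+u_y^\perp$ orthogonally. Conditioned on admissibility of $\eta+v$, the four occupations remain independent. The increment of $u_y$ then has variance $\gtrsim\|u_y^\perp\|^2$, since only linear functions have constant increments. Thus $Q(u)\gtrsim\|u^\perp\|^2$. Because $Q(u^\perp)\lesssim\|u^\perp\|^2$, we also have $Q(u)\gtrsim Q(\varphi\xi)\asymp[\varphi]^2$.

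The Fourier multiplier of $[\varphi]^2$ is a product of two averages of $|1-e^{iq\cdot a}|^2$, each over a cube of side $\ell$. It is $\gtrsim1$ for $|q|>1/\ell$. If $\pi$ projects onto families $\varphi\xi$ with $\varphi$ slow, it follows that

$$
Q(u)\gtrsim\|(1-\pi)u\|^2+[\pi u]^2.\tag{S11}
$$

*The term with index $n$.* Let $\tilde g$ be the symmetric tensor of coefficients of $g_n$, extended by zero to coincident sites. The degree-$n$ part of $\Phi_n(\phi_n)+g_n$ is represented, on distinct sites, by $\Psi=\phi_n\xi^{\otimes n}+\tilde g$. The orthogonality in (S8) says that $\pi^{\otimes n}\tilde g=0$.

Up to a constant, $\|\Phi_n(\phi_n)+g_n\|_*^2$ is the form $Q$ applied to the first argument of $\Psi$ and summed over the others. The one restriction is that those other sites be distinct and lie outside $v$.

Without this restriction the sum is $\gtrsim a_n^2$. This follows from (S11), the symmetry of $\Psi$, and the inequality $\sum_i(1-\pi_i)\ge1-\pi^{\otimes n}$. The terms removed by the restriction total $O(\ell^{-1}a_n^2)$. For $\phi_n$, they pin an argument of $v\cdot\phi_n$. For $\tilde g$, they require two distinct sites in $v$. Hence, for large $\ell$,

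$$
\|\Phi_n(\phi_n)+g_n\|_*\gtrsim a_n .
$$

With (S9) and (S10), this gives

$$
a_n\lesssim\ell^{z/2}\mathcal E(f)^{1/2}+\sum_{m>n}\ell^{-(m-n)/6}a_m .
$$

Downward induction on $n$ proves the lemma. ∎

## IV. Proof of the Proposition

The degree-one part of $\Phi_m(\phi_m)$ has coefficients proportional to $\phi_m(y,\dots,y)$, with Fourier support in $|k|\le m/\ell$. For $|k|>K/\ell$, only $g_1$ therefore contributes to $\hat f(k)$. The left side of (7) is at most $\|g_1\|^2$, and Lemma 2 proves (7) once $K\ge3M+3$.

For (8), ignore moves with $\kappa_v=0$. Measure the error of the linear closure by

$$
\Delta_v(g)=\frac{\langle c_v\nabla_vg\rangle}{\kappa_v}-\sum_yv_y\frac{\langle\xi_yg\rangle}{\chi},\qquad
\|g\|_R^2=\sum_{\text{size}(v)>R}C_{sr}\kappa_v|\Delta_v(g)|^2 .
$$

Cauchy–Schwarz gives $|\langle c_v\nabla_vf\rangle|^2\le\kappa_v\langle c_v|\nabla_vf|^2\rangle$. By Plancherel's theorem and the triangle inequality,

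$$
\Big(\int\gamma_R|\hat f|^2\Big)^{1/2}\le\mathcal E(f)^{1/2}+\|f\|_R.\tag{S12}
$$

The quantity $\Delta_v(g)$ depends only on components $g_X$ with $\emptyset\ne X\subseteq v$. We may therefore replace $f$ by (S8) in $\|f\|_R$.

*The remainders $g_n$.* For fixed $(s,r)$ we have $\sum_x|\Delta_v(g)|^2\lesssim\|g\|^2$. The summability conditions are strict inequalities, so $\sum_{|r|+|s|>R}C_{sr}\lesssim R^{-\tau}$ for some $\tau>0$. Only $n\le4$ contributes, and Lemma 2 gives

$$
\Big\|\sum_ng_n\Big\|_R\lesssim R^{-\tau/2}\,b_4(\ell).\tag{S13}
$$

*The slow terms.* We have $\Delta_v(\Phi_1(\phi_1))=0$. Let $m\ge2$ and let $\psi$ be $L$-slow. Averaging (S7) against $c_v$ forces every argument into $v$, so

$$
|\langle c_v\nabla_v\Phi_m(\psi)\rangle|\lesssim L^{-(m-1)/2}\|v\cdot\psi\|.
$$

The second term of $\Delta_v$ involves $\psi(y,\dots,y)$. This function has norm $O(L^{-(m-1)/2}\|\psi\|)$ and Fourier support in $|k|\le m/L$. Summed in square over $x$, both terms are thus $O\big(L^{-(m-1)}\omega_v(L)^2\|\psi\|^2\big)$. By (S2),

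$$
\|\Phi_m(\psi)\|_R\lesssim L^{-(m-1)/2-z/2}\log L\ \|\psi\|.\tag{S14}
$$

Now form the decomposition (S8) at each scale $L=2^j\ell$, $j\ge0$, and set $\psi_m^L=\phi_m^L-\phi_m^{2L}$. Subtracting consecutive decompositions gives

$$
\sum_m\Phi_m(\psi_m^L)=\sum_m(g_m^{2L}-g_m^L).
$$

Take the degree-$n$ part and use (S6) and Lemma 2:

$$
\|\psi_n^L\|\lesssim b_n(L)+\sum_{m>n}L^{-(m-n)/2}\|\psi_m^L\|.
$$

Downward induction gives $\|\psi_n^L\|\lesssim b_n(L)$.

Write $\phi_m^\ell$ as a telescoping sum of the $\psi_m^L$ and apply (S14) to each term. The leftover term $\|\Phi_m(\phi_m^L)\|_R$ vanishes as $L\to\infty$, since $\|\phi_m^L\|\lesssim\|f\|$. Summing over dyadic $L$ and adding (S13), we obtain

$$
\|f\|_R\lesssim\big(R^{-\tau/2}\ell^2+\ell^{-1/2}\log\ell\big)\,\mathcal E(f)^{1/2}+\ell^{-(K-6)/6}\|f\|.
$$

Choose $\ell=\lceil R^{\tau/6}\rceil$. The first coefficient is then $O(R^{-\tau/13})$. The second is smaller than any prescribed inverse power of $R$ if $K$ is large enough. Inserting this into (S12) and squaring proves (8) with $\theta=\tau/13$. ∎
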